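\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\xhdr}[1]{\paragraph{\bf #1}}
\newcommand{\PoS}{\mathrm{PoS}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On the Price of Stability of Discrete Preference Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a discrete preference game, each node of a network picks a point of a finite metric space. It pays $\alpha$ times the distance to its own preferred point, plus $1-\alpha$ times the total distance to the points picked by its neighbors. Chierichetti, Kleinberg and Oren showed that the price of stability of these games is at most $2$, that this is tight for $\alpha=\frac12$, and that the price of stability is $1$ on tree metrics for rational $\alpha\le\frac12$.

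We determine the worst case for every value of the parameter: the bound of $2$ is tight for all $0<\alpha<1$. For $\alpha\le\frac45$ this already happens on networks of maximum degree $4$.

We also characterize, for each $\alpha$, the metrics on which the price of stability is always $1$. The criterion is arithmetic and can be tested in polynomial time. For $\alpha\le\frac12$ it is met by many metrics other than trees, including uniform metrics, grids, median graphs and Helly graphs. For these metrics, and for trees, we find the exact worst-case price of stability when $\alpha>\frac12$ as well.
\end{abstract}

\section{Introduction}

A person choosing a candidate to support, or a firm choosing a technical standard, usually has a favorite option and also a reason to stay close to what its contacts choose. When the options form a fixed finite list, the two aims cannot be reconciled by averaging, and the stable outcomes may be worse for the group than the best outcome. We study how much worse they must be, and how this depends on the geometry of the list.

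\xhdr{Discrete Preference Games}
We work in the model of Chierichetti, Kleinberg and Oren \cite{cko}. The players are the nodes of a finite undirected graph $G=(V,E)$, and their common strategy set is a finite metric space $(L,d)$. Player $i$ has a preferred strategy $s_i\in L$ and a set of neighbors $N(i)$. Given a parameter $\alpha\in[0,1]$, her cost under a strategy vector $z$ is
$$\alpha\, d(s_i,z_i)+(1-\alpha)\sum_{j\in N(i)}d(z_i,z_j).$$
The social cost is the total cost of the players. The \emph{price of stability} (PoS) of an instance is the social cost of its best pure Nash equilibrium divided by the optimal social cost.

\xhdr{Known Bounds on the Price of Stability}
A potential function argument, of the kind used for network design in \cite{adktwr}, shows that the PoS is at most $2$ \cite{cko}. The same paper matches this bound at the single value $\alpha=\frac12$. For $\alpha>\frac12$ it finds the exact worst case with two strategies, a saw-tooth function of $\alpha$ that is always below $2$. For $\alpha<\frac12$ it gives two lower bounds, both tending to $1$ as $\alpha\to0$, and leaves open whether the larger of them is the truth. On the positive side, it proves that the PoS is $1$ for tree metrics and rational $\alpha\le\frac12$, and uses an example on a cycle to suggest that this is roughly as far as one can go.

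Other work on these games and their relatives has treated dynamics with two strategies \cite{fgv}, more general social relations \cite{acfgp}, the complexity of finding an equilibrium \cite{lbnpd,ik}, and the price of anarchy under normalized influence weights \cite{ff}. As far as we know, the bounds above have remained the best ones for the original model.

\xhdr{Overview of Results}
We first determine which metrics always admit an optimal solution that is an equilibrium. As in \cite{cko}, the starting point is that best responses are weighted medians. Call two strategies $u,v$ a \emph{median pair} if some weighting of $L$ has exactly $u$ and $v$ as its medians. Divide the numbers $|d(u,a)-d(v,a)|$, $a\in L$, by their greatest common divisor. The positive integers that arise in this way from median pairs are the \emph{indices} of the metric, and a pair whose numbers are incommensurable contributes the index $\infty$. We prove that, for $0<\alpha<1$, every game on $L$ has PoS equal to $1$ if and only if every index $m$ is finite and satisfies
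$$\alpha\le\frac1{m+1}\qquad\text{or}\qquad\alpha=\frac2{m+2}$$
(Theorem~\ref{thm:char}). A tree metric has only the index $1$. The criterion therefore contains both the tree theorem of \cite{cko} and the exceptional value $\alpha=\frac23$ found there for two strategies.

Many other metrics have only the index $1$, among them all the graphs with connected medians studied by Bandelt and Chepoi \cite{bc}. For every such metric we compute the worst-case PoS for all $\alpha$ (Theorem~\ref{thm:one}). For a fixed metric with larger indices we give an upper bound, but do not determine the exact value when it exceeds $1$.

We then show that the bound of $2$ is tight for \emph{every} $0<\alpha<1$ (Theorem~\ref{thm:two}). Thus an arbitrarily weak attachment to one's own preference can be as costly as a strong one. The lower bound holds on networks whose degree depends only on $\alpha$, and is $4$ when $\alpha\le\frac45$. A variant with larger degrees uses only shortest-path metrics of unweighted graphs.

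Finally, we extend the bound of \cite{cko} for anchored preference games from trees to all metrics with finite indices.

\section{Preliminaries}

We assume that $|L|\ge2$ and that distinct strategies are at positive distance, since strategies at distance $0$ can be identified. All equilibria are pure. A strategy vector of social cost $0$ is an equilibrium, and when one exists we take the PoS to be $1$. This covers $\alpha=0$ and $\alpha=1$, so from now on $0<\alpha<1$. We write $\PoS(L,\alpha)$ for the supremum of the PoS over all networks and all choices of preferred strategies in $L$.

Let $\lambda=\alpha/(1-\alpha)$ and divide all costs by $1-\alpha$. The cost of player $i$ and the social cost become
$$c_i(z)=\lambda\, d(s_i,z_i)+\sum_{j\in N(i)}d(z_i,z_j),\qquad c(z)=\lambda A(z)+2B(z),$$
where $A(z)=\sum_{i\in V}d(s_i,z_i)$ and $B(z)=\sum_{(i,j)\in E}d(z_i,z_j)$.

For a weight vector $w\in\R_{\ge0}^L$, let $F_w(u)=\sum_{a\in L}w_a\,d(u,a)$. The minimizers of $F_w$ are the \emph{medians} of $w$, and we denote their set by $M(w)$. Let $e_a$ be the unit vector at $a$, and let $n_i(z)=\sum_{j\in N(i)}e_{z_j}$. With the other players held fixed, the best responses of player $i$ form the set $M(n_i(z)+\lambda e_{s_i})$, while her strategies minimizing the social cost form the set $M(n_i(z)+\frac\lambda2e_{s_i})$.

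The triangle inequality gives $F_w(u)-F_w(a)\ge(w_a-\sum_{b\ne a}w_b)\,d(u,a)$, and hence:

\begin{observation}\label{obs:maj}
If $a$ carries more than half of the total weight of $w$, then $M(w)=\{a\}$.
\end{observation}

Our upper bounds use the potential function of \cite{cko} with a modified weight on the preferences.

\begin{claim}\label{clm:pot}
Let $t\ge\lambda/2$, and let $x$ minimize $\phi_t=tA+B$. Then $x_i\in M(n_i(x)+te_{s_i})$ for every player $i$, and $c(x)\le\frac{2t}\lambda\, c(y)$ for every strategy vector $y$.
\end{claim}
\begin{proof}
The terms of $\phi_t(x)$ that involve $x_i$ sum to $F_{n_i(x)+te_{s_i}}(x_i)$, which gives the first statement. Since $\lambda\le2t$, we have $c(x)\le2\phi_t(x)\le2\phi_t(y)\le\frac{2t}\lambda c(y)$.
\end{proof}

For $t=\lambda$ the vector $x$ is an equilibrium, and we recover the known bound $\PoS(L,\alpha)\le2$.

\section{Metrics with Price of Stability 1}

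Claim~\ref{clm:pot} gives a better bound whenever we can decrease $t$ below $\lambda$ without creating new best responses. We therefore look for the values of $t$ at which best responses can change.

\subsection{Indices and Thresholds}

\begin{definition}
Two distinct strategies $u,v$ form a \emph{median pair} if $M(w)=\{u,v\}$ for some $w\in\R^L_{\ge0}$. The \emph{difference vector} $\delta=\delta^{uv}\in\R^L$ of the pair is given by $\delta_a=d(u,a)-d(v,a)$.
\end{definition}

Note that $F_w(u)-F_w(v)=\ip w\delta$ for all $w$, and that $|\delta_a|\le d(u,v)=\delta_v=-\delta_u$ for all $a$. The set $\Gamma_{uv}=\{\ip n\delta:n\in\Z^L\}$ is a nonzero subgroup of $\R$. It is therefore either dense or equal to $g\Z$ for some $g>0$.

\begin{definition}
If $\Gamma_{uv}=g\Z$, the \emph{indices} of the median pair $\{u,v\}$ are the nonzero integers among $|\delta_a|/g$, $a\in L$. If $\Gamma_{uv}$ is dense, the pair has the single index $\infty$. The indices of $L$ are those of all its median pairs. A number $t>0$ is a \emph{threshold} if $tm\in\Z$ for some finite index $m$ of $L$. If $\infty$ is an index of $L$, every $t>0$ counts as a threshold.
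\end{definition}

We need two facts, which are proved in Section~\ref{sub:pairs}. The first says that medians change only at ties within a median pair. The second lets us isolate any median pair using integer weights.

\begin{proposition}\label{prop:pairs}\leavevmode
\begin{enumerate}
\item Let $n,p\in\R^L_{\ge0}$ and $0<\theta<\lambda$. Suppose that there is no $t\in(\theta,\lambda)$ for which some median pair has $\ip{n+tp}\delta=0$ and $\ip p\delta\neq0$. Then $M(n+tp)\subseteq M(n+\lambda p)$ for all $t\in(\theta,\lambda)$.
\item Let $\{u,v\}$ be a median pair, let $a\in L$, and let $I$ be an open interval that meets $\Gamma_{uv}$. Then there is an $n\in\Z^L_{\ge0}$ such that $\ip n\delta\in I$ and $M(n+te_a)\subseteq\{u,v\}$ for all $t\in[0,\lambda]$.
\end{enumerate}
\end{proposition}

\begin{claim}\label{clm:upper}
Let $\theta$ be the supremum of the set consisting of $\lambda/2$ and all thresholds smaller than $\lambda$. Then $\PoS(L,\alpha)\le2\theta/\lambda$.
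\end{claim}
\begin{proof}
If $\theta=\lambda$, this is the bound of $2$. Otherwise all indices are finite and $(\theta,\lambda)$ contains no threshold. Suppose that $n$ is an integer vector, $t>0$, and some median pair has $\ip{n+te_a}\delta=0$ with $\delta_a\ne0$. Then $t\delta_a\in g\Z$, so $t\cdot|\delta_a|/g$ is an integer and $t$ is a threshold. Hence the first part of Proposition~\ref{prop:pairs} applies to every $n\in\Z_{\ge0}^L$ and every $p=e_a$.

Fix $t\in(\theta,\lambda)$ and let $x$ minimize $\phi_t$. For every player $i$,
$$x_i\in M(n_i(x)+te_{s_i})\subseteq M(n_i(x)+\lambda e_{s_i}),$$
so $x$ is an equilibrium. By Claim~\ref{clm:pot} the PoS is at most $2t/\lambda$. Now let $t$ decrease to $\theta$.
\end{proof}

In particular, the PoS is $1$ if no threshold lies in $(\lambda/2,\lambda)$. The converse also holds.

\begin{claim}\label{clm:converse}
If some threshold lies in $(\lambda/2,\lambda)$, then there is a game on $L$ in which no optimal solution is an equilibrium.
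\end{claim}
\begin{proof}
We first find a median pair $\{u,v\}$ and a strategy $a$ with $\delta_a>0$ such that the interval $I=(-\lambda\delta_a,-\frac\lambda2\delta_a)$ meets $\Gamma_{uv}$. If some pair has index $\infty$, take that pair and $a=v$. Otherwise $t|\delta_a|/g$ is an integer for some $t\in(\lambda/2,\lambda)$, some pair, and some $a$ with $\delta_a\ne0$. Exchanging $u$ and $v$ if necessary, we have $\delta_a>0$ and $-t\delta_a\in I\cap\Gamma_{uv}$.

Take $n$ from the second part of Proposition~\ref{prop:pairs}. Then $\ip{n+\frac\lambda2e_a}\delta<0<\ip{n+\lambda e_a}\delta$, and so
$$M(n+\tfrac\lambda2e_a)=\{u\},\qquad M(n+\lambda e_a)=\{v\}.$$
The network is a tree of depth two. The root prefers $a$ and has, for each $b\in L$, exactly $n_b$ children that prefer $b$. Each child has $K$ leaves that share its preference. If a child $j$ plays $z_j\ne s_j$, then each of its leaves pays at least $\min\{\lambda,1\}\,d(s_j,z_j)$, by the triangle inequality. The cost $c(s)$ does not depend on $K$. So for large $K$, all children play their preferred strategies in every optimal solution. The root must then play $u$, whereas its only best response is $v$.
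\end{proof}

A finite index $m$ yields a threshold in $(\lambda/2,\lambda)$ exactly when $(\lambda m/2,\lambda m)$ contains an integer. This interval contains no integer if $\lambda m\le1$ or $\lambda m=2$. It contains $1$ if $1<\lambda m<2$, and it has length greater than $1$ if $\lambda m>2$. Rewriting these conditions in terms of $\alpha$, we obtain the characterization.

\begin{theorem}\label{thm:char}
Let $(L,d)$ be a finite metric space and let $0<\alpha<1$. Then $\PoS(L,\alpha)=1$ if and only if every index $m$ of $L$ is finite and satisfies $\alpha\le\frac1{m+1}$ or $\alpha=\frac2{m+2}$.
\end{theorem}

For rational input the criterion can be checked in polynomial time. Indeed, $\{u,v\}$ is a median pair exactly when the linear system
$$w\ge0,\qquad F_w(u)=F_w(v),\qquad F_w(b)\ge F_w(u)+1\quad(b\ne u,v)$$
is feasible, and its indices then come from a gcd computation. Linear programming is used in a similar way in \cite{bccv} to test connectivity of median sets in graphs.

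\subsection{Combinatorial Properties of Median Pairs}\label{sub:pairs}

We now prove Proposition~\ref{prop:pairs}. Median sets in a graph need not be connected, but they always become connected if median pairs are used as the edges.

\begin{claim}\label{clm:conn}
For every $w\in\R^L_{\ge0}$, the median pairs contained in $M(w)$ form a connected graph on $M(w)$.
\end{claim}
\begin{proof}
Let $D_u=(d(u,a))_{a\in L}$, so that $F_w(u)=\ip w{D_u}$, and consider the polyhedron
$$Q=\operatorname{conv}\{D_u:u\in L\}+\R^L_{\ge0}.$$
Every vertex of $Q$ is one of the points $D_u$. Conversely, each $D_u$ is a vertex, since for small $\epsilon>0$ it is the unique minimizer over $Q$ of $\ip{e_u+\epsilon\mathbf 1}{\cdot}$. Hence the face of $Q$ on which $\ip w\cdot$ is minimized has vertex set $\{D_u:u\in M(w)\}$.

The vertices and bounded edges of a polyhedron containing no line form a connected graph, and this applies to our face. Any bounded edge $[D_u,D_v]$ of the face is itself a face of $Q$, so it is the set of minimizers over $Q$ of some function $\ip{w'}\cdot$. This function is bounded below on $Q$, which forces $w'\ge0$. Then $M(w')=\{u,v\}$, so $\{u,v\}$ is a median pair.
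\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pairs}]
For the first part, let $f(t)=\min_{u\in L}(F_n(u)+tF_p(u))$. Suppose that $f$ is not affine on $[\theta,\lambda]$. Then for some $t\in(\theta,\lambda)$ the slope $F_p$ is not constant on $M(n+tp)$. By Claim~\ref{clm:conn}, some median pair $\{u,v\}\subseteq M(n+tp)$ has $F_p(u)\ne F_p(v)$. This pair has $\ip{n+tp}\delta=0$ and $\ip p\delta\ne0$, contrary to the assumption.

Hence, for each $u$, the function $t\mapsto F_{n+tp}(u)-f(t)$ is affine and nonnegative on $[\theta,\lambda]$. If it vanishes at an interior point, it also vanishes at $\lambda$. This proves the first part.

For the second part, take $w$ with $M(w)=\{u,v\}$, so that $\ip w\delta=0$. Since $\delta$ has entries of both signs, some strictly positive vector is orthogonal to it. By adding a small multiple of that vector, we may assume that $w$ is strictly positive. Fix $n^*\in\Z^L$ with $\ip{n^*}\delta\in I$. By Dirichlet's theorem on simultaneous approximation, there is a sequence of integers $q\to\infty$ with vectors $n^q\in\Z^L$ such that $n^q-qw\to0$.

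Let $n=n^q+n^*$. As $q\to\infty$, we have $\ip n\delta\to\ip{n^*}\delta$, and $(n+te_a)/q\to w$ uniformly for $t\in[0,\lambda]$. So for large $q$ the vector $n$ is positive and $\ip n\delta\in I$. Moreover, the strict inequalities $F_w(b)>F_w(u)$ for $b\notin\{u,v\}$ remain true with $n+te_a$ in place of $w$.
\end{proof}

\subsection{Trees and Other Metrics of Index One}

Every metric has a median pair, by Claim~\ref{clm:conn} with $w=0$. We say that $L$ has \emph{index one} if $1$ is its only index. When $\Gamma_{uv}=g\Z$, the largest index of the pair is $d(u,v)/g$. Theorem~\ref{thm:char} thus has the following special cases.

\begin{corollary}\label{cor:half}\leavevmode
\begin{enumerate}
\item $\PoS(L,\alpha)=1$ for all $\alpha\le\frac12$ if and only if $L$ has index one, that is, $|\delta_a|\in\{0,d(u,v)\}$ for every median pair $\{u,v\}$ and every $a\in L$.
\item $\PoS(L,\frac12)=1$ if and only if $|\delta_a|\in\{0,\frac12d(u,v),d(u,v)\}$ for every median pair $\{u,v\}$ and every $a\in L$.
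\end{enumerate}
\end{corollary}

\begin{example}
The following metrics have index one.
\begin{itemize}
\item \emph{The nodes of a tree with positive edge lengths.} Each $F_w$ is convex along paths, so a median pair is an edge. For an edge, $|\delta_a|=d(u,v)$ for all $a$.
\item \emph{Uniform metrics.} Here $\delta_a=0$ for $a\neq u,v$.
\item \emph{Products of metrics of index one, with distances added across the factors.} A median set is the product of the median sets of the marginal weights. So a median pair differs in one coordinate only, where it is a median pair of the factor. This covers weighted grids and weighted Hamming metrics.
\item \emph{Unweighted graphs in which all median sets are connected.} A median pair is an edge, so $|\delta_a|\le1$. Bandelt and Chepoi \cite{bc} showed that median graphs, weakly median graphs, Helly graphs and basis graphs of matroids have connected median sets.
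\end{itemize}
\end{example}

All of these metrics have exactly the worst case that \cite{cko} found for two strategies.

\begin{theorem}\label{thm:one}
If $L$ has index one, then $\PoS(L,\alpha)=1$ for $\alpha\le\frac12$, and
$$\PoS(L,\alpha)=2\Big\lceil\frac\alpha{1-\alpha}-1\Big\rceil\cdot\frac{1-\alpha}\alpha\qquad\text{for }\tfrac12<\alpha<1.$$
\end{theorem}
\begin{proof}
The case $\alpha\le\frac12$ is in Corollary~\ref{cor:half}. Let $\lambda>1$ and $q=\lceil\lambda-1\rceil$. The thresholds are the positive integers and $\lambda/2\le q<\lambda$, so Claim~\ref{clm:upper} gives the upper bound $2q/\lambda$.

The star of \cite{cko} attains this bound in any metric. Let the center prefer $a$ and let its $q$ leaves prefer $b\ne a$. All degrees are smaller than $\lambda$, so by Observation~\ref{obs:maj} the only equilibrium is $s$, of cost $2q\,d(a,b)$. If everyone plays $b$, the cost is $\lambda\,d(a,b)$.
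\end{proof}

\begin{example}
B\'en\'eteau, Chalopin, Chepoi and Vax\`es \cite{bccv} proved that in bridged graphs, and thus in chordal graphs, every median set is connected in the square of the graph. A median pair is then at distance at most $2$, so all indices are at most $2$. On these metrics the PoS is $1$ for $\alpha\le\frac13$ and for $\alpha=\frac12$.

The same conclusion holds for graphs of diameter $2$, and here it cannot be extended. On the cycle with nodes $0,\dots,4$, the weights $w=(3,0,3,1,1)$ give $F_w=(9,10,9,10,10)$. So $\{0,2\}$ is a median pair, and its difference vector is $(-2,0,2,1,-1)$. Hence the $5$-cycle has $\PoS(L,\alpha)=1$ exactly when $\alpha\le\frac13$ or $\alpha=\frac12$.
\end{example}

\section{A Tight Lower Bound for Every $\alpha$}

We now construct instances whose PoS approaches $2$. For $\alpha=\frac12$, the construction in \cite{cko} is a path with both ends pinned, along which the players are forced to their preferred strategies. The obstacle for smaller $\alpha$ is that a player on a path is tempted to copy a neighbor instead.

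We keep the pinned ends, but replace the path by a layered graph of large girth, whose branching prevents copying. We also add a \emph{hub} strategy, which nobody prefers and on which it is socially cheap to agree. Agreement on the hub will unravel one layer at a time.

\subsection{The Construction}

Fix integers $k\ge2$ and $T\ge2$, a real number $R\ge\frac12$ with
$$\lambda R>k,$$
and a finite set of \emph{heights} $J\subseteq[\frac12,R]$ that contains $R$. The simplest case is $J=\{R\}$.

Let $D=T(2R+1)$. We use a graph $H$ given by the next lemma with $\ell=\lceil 4D+2\rceil$. The lemma is standard, and we include a proof at the end of the section.

\begin{lemma}\label{lem:girth}
For every integer $\ell\ge2$ there is a finite simple graph $H$ with no cycle of length at most $\ell$ and with the following structure. Its nodes form layers $V_0,\dots,V_T$ of equal size, all edges join consecutive layers, and each node has exactly $k$ neighbors in each layer adjacent to its own.
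\end{lemma}

Let $N$ be the size of a layer, so that $H$ has $kNT$ edges. The nodes of $V_0\cup V_T$ are \emph{boundary} nodes and the others are \emph{inner} nodes. An inner node in $V_t$ has $k$ \emph{parents} in $V_{t-1}$ and $k$ \emph{children} in $V_{t+1}$. Let $\rho$ be the distance in $H$, taken to be infinite between different components.

Every non-backtracking walk in $H$ of length at most $2D+1$ is a shortest path. Otherwise, its union with a shortest path between its ends would contain a cycle of length at most $4D+2$.

\xhdr{The Metric}
Let $L=\{o\}\cup(V(H)\times J)$, where $o$ is the hub, and define
$$d\big(o,(u,h)\big)=h,\qquad d\big((u,h),(u',h')\big)=\min\big\{h+h',\ |h-h'|+\rho(u,u')\big\}.$$
To see that this is a metric, join $o$ to each $(u,h)$ by an edge of length $h$, and join $(u,h)$ to $(u',h')$ by an edge of length $|h-h'|+\rho(u,u')$ whenever this is finite. Then $d$ is the resulting shortest-path distance. Let $d_{\min}$ be its smallest positive value.

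\xhdr{The Network}
Each node $v$ of $H$ is a player with preferred strategy $s_v=(v,R)$. To each boundary node $v$ we attach $k$ \emph{tails}. A tail is a path of $K$ new players, all preferring $s_v$, with one end joined to $v$. We choose $K$ so that $\lambda Kd_{\min}>2kNT$. In the resulting network the nodes of $H$ have degree $2k$, and the tail players have degree at most $2$.

\subsection{The Best Equilibrium}

The preferred strategies of adjacent nodes of $H$ are at distance $\min\{2R,1\}=1$. Hence $c(s)=2kNT$.

\begin{claim}\label{clm:eq}
Every equilibrium of this instance has social cost at least $2kNT$.
\end{claim}

To prove the claim, fix an equilibrium $x$ with $c(x)\le2kNT$. The next four lemmas show that $x=s$.

\begin{lemma}\label{lem:tails}
All tail players and all boundary nodes play their preferred strategies.
\end{lemma}
\begin{proof}
Consider a tail attached to $v$. One of its players plays $s_v$, since otherwise $c(x)\ge\lambda Kd_{\min}>2kNT$. For a tail player with a neighbor playing $s_v$, the strategy $s_v$ has weight at least $1+\lambda$ and all other strategies have total weight at most $1$. By Observation~\ref{obs:maj} she plays $s_v$ too. So the whole tail plays $s_v$. For $v$ itself, $s_v$ now has weight at least $k+\lambda$ against at most $k$, and so $x_v=s_v$.
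\end{proof}

If a node $v$ of $H$ plays $(u,h)$, we call $\rho(v,u)$ its \emph{displacement}. Nodes playing the hub are not assigned a displacement. We first confine the displacements to the range in which $H$ looks like a tree.

\begin{lemma}\label{lem:bounded}
Every node of $V_t$ plays the hub or has displacement at most $t(2R+1)$.
\end{lemma}
\begin{proof}
We use induction on $t$. Lemma~\ref{lem:tails} covers $t=0$ and $t=T$. Suppose that an inner node $v\in V_t$ plays $(u,h)$ with $\rho(v,u)>t(2R+1)$. Let $a$ be either $s_v$ or the strategy played by a parent of $v$. By the induction hypothesis, either $a=o$, or $a=(b,h')$ with $\rho(u,b)>2R\ge h+h'$. In both cases $d(x_v,a)=h+d(o,a)$.

By moving to the hub, $v$ therefore saves $(\lambda+k)h$ on her preference and her parents. She loses at most $d(x_v,o)=h$ on each of her $k$ children. The move is profitable, a contradiction.
\end{proof}

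The next lemma is the main step. We offer the most displaced player two deviations: a step toward her own position in $H$, and a jump to the hub. With at most one exception, neighbors playing nearby strategies favor the step and the remaining neighbors favor the jump.

\begin{lemma}\label{lem:zero}
Every node of $H$ plays the hub or has displacement $0$.
\end{lemma}
\begin{proof}
Suppose not, and let $v$ have the largest displacement $r\ge1$. By Lemmas~\ref{lem:tails} and~\ref{lem:bounded}, $v$ is an inner node and $r\le D$. Write $x_v=(u,h)$. Let $P$ be a shortest path from $u$ to $v$ in $H$, let $u'$ be the node after $u$ on $P$, and let $x'=(u',h)$. For $a\in L$ define
$$\psi(a)=\big(d(x_v,a)-d(x',a)\big)+\frac{d(x_v,a)-d(o,a)}{2h}.$$
Since $v$ gains nothing by moving to $x'$ or to $o$,
\begin{equation}\label{eq:psi}
\lambda\,\psi(s_v)+\sum_{j\in N(v)}\psi(x_j)\le0.
\end{equation}
We have $d(x_v,x')=\min\{2h,1\}=1$ and $d(x_v,o)=h$. So the first term of $\psi(a)$ is always at least $-1$, the second is at least $-\frac12$, and $\psi(a)\ge-\frac32$.

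Call $a$ \emph{good} if $a=o$, or if $a=(b,h')$ and some shortest path from $u$ to $b$ starts with the edge $uu'$. Every good $a$ has $\psi(a)\ge\frac12$, as three cases show.
\begin{itemize}
\item If $a=o$, the two terms are $0$ and $\frac12$.
\item If $a=(b,h')$ and $|h-h'|+\rho(u,b)\le h+h'$, the first term is $1$, because $\rho(u',b)=\rho(u,b)-1$. The second is at least $-\frac12$.
\item Otherwise $d(x_v,a)=h+h'\ge d(x',a)$. The first term is nonnegative and the second is $\frac12$.
\end{itemize}

The strategy $s_v$ is good. Let $j$ be one of the $2k-1$ neighbors of $v$ that are not on $P$. We show that $x_j$ is good as well. This is clear if $x_j=o$, so let $x_j=(b,h')$. By the choice of $v$ we have $\rho(j,b)\le r$. Extend $P$ by the edge $vj$ to a path of $r+1$ edges, append a shortest path from $j$ to $b$, and cancel the edges that are retraced at the junction. At most $r$ edges of the first path are cancelled. What remains is a non-backtracking walk from $u$ to $b$ that starts with $uu'$ and has length at most $2r+1\le2D+1$. It is a shortest path, so $x_j$ is good.

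The left side of \eqref{eq:psi} is therefore at least
$$\frac\lambda2+\frac{2k-1}2-\frac32=\frac\lambda2+k-2>0,$$
a contradiction.
\end{proof}

\begin{lemma}\label{lem:all}
Every node of $H$ plays its preferred strategy.
\end{lemma}
\begin{proof}
Otherwise, take a node $v$ with $x_v\ne s_v$ in the earliest possible layer. It is an inner node, and each of its parents $p$ plays $(p,R)$. Consider the move from $x_v$ to $s_v$. By Lemma~\ref{lem:zero} there are two cases.

If $x_v=o$, the move saves $\lambda R$ on the preference, changes the distance to each parent from $R$ to $1$, and loses at most $R$ on each child. The total gain is at least $\lambda R+k(R-1)-kR=\lambda R-k>0$.

If $x_v=(v,h)$ with $h<R$, the move has length $R-h$. Since $2h\ge1$, it changes the distance to each parent from $R-h+1$ to $1$. The total gain is at least $(\lambda+k-k)(R-h)>0$.

In both cases $x$ is not an equilibrium, a contradiction.
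\end{proof}

This proves Claim~\ref{clm:eq}. It remains to compare with a solution that uses the hub.

\begin{theorem}\label{thm:two}
For every $0<\alpha<1$ and every $\epsilon>0$ there is a discrete preference game with price of stability greater than $2-\epsilon$. Thus $\sup_L\PoS(L,\alpha)=2$. The game can be chosen to satisfy either one of the following conditions:
\begin{enumerate}
\item The network has maximum degree $2\max\{2,\lceil\lambda/2\rceil\}$, which is $4$ for all $\alpha\le\frac45$.
\item The metric is the shortest-path metric of an unweighted graph.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $y$ assign the hub to the inner nodes and their preferred strategies to all other players. Each of the $N(T-1)$ inner nodes is at distance $R$ from its preference. The only edges with positive cost are the $2kN$ edges between boundary and inner nodes, whose endpoints play strategies at distance $R$. So $c(y)=\lambda RN(T-1)+4kNR$, and Claim~\ref{clm:eq} gives
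\begin{equation}\label{eq:ratio}
\PoS\ \ge\ \frac{2kT}{R\,\big(\lambda(T-1)+4k\big)}\ \longrightarrow\ \frac{2k}{\lambda R}\qquad\text{as }T\to\infty.
\end{equation}

For the first condition, take $k=\max\{2,\lceil\lambda/2\rceil\}$ and $J=\{R\}$. Since $k/\lambda\ge\frac12$, we may take $R>k/\lambda$ arbitrarily close to $k/\lambda$. The limit in \eqref{eq:ratio} is then arbitrarily close to $2$.

For the second, let $R$ be a large integer, $k=\lceil\lambda R\rceil-1$ and $J=\{1,\dots,R\}$. The limit in \eqref{eq:ratio} is at least $2-2/(\lambda R)$. Form the Cartesian product of $H$ with the path on $J$, and join $o$ to every node of height $1$. The shortest-path metric of this unweighted graph is $d$.
\end{proof}

The degree has to grow linearly in $\lambda$. If the maximum degree is $\Delta<\lambda$, then $s$ is an equilibrium by Observation~\ref{obs:maj}. The triangle inequality gives $B(s)\le B(y)+\Delta A(y)$ for every $y$, so the PoS is at most $\max\{1,2\Delta/\lambda\}<2$.

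The construction also shows that Claim~\ref{clm:upper} can be asymptotically tight for metrics with larger indices. Take integers $k\ge2$ and $R\ge1$, and let $J=\{R\}$. All distances are integers of size at most $2R$, so all indices are at most $2R$. Hence no threshold lies in the interval $(\frac kR,\frac kR+\frac1{2R^2})$. For $\lambda$ in this interval, Claim~\ref{clm:upper} bounds the PoS by $2k/(\lambda R)$, which is the limit in \eqref{eq:ratio}.

\begin{proof}[Proof of Lemma~\ref{lem:girth}]
We follow the usual proof that free groups are residually finite. Consider the free group with generators $\gamma_{t,j}$ for $1\le t\le T$ and $1\le j\le k$. Let $W$ be its set of reduced words of length at most $\ell$. Right multiplication by $\gamma_{t,j}$ is a partial injection from $W$ to $W$, and we extend it to a permutation $\pi_{t,j}$ of $W$, acting on the right. A nonempty reduced word of length at most $\ell$, evaluated in these permutations, sends the empty word to that same reduced word. So it does not evaluate to the identity.

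Let $V_t=\{t\}\times\mathrm{Sym}(W)$, and join $(t-1,\sigma)$ to $(t,\sigma\pi_{t,j})$ by an edge labeled $\gamma_{t,j}$. Each node has $k$ edges to each adjacent layer, and no two edges at a node have the same label. A cycle, or a pair of parallel edges, therefore spells a nonempty reduced word that evaluates to the identity. Its length must exceed $\ell$.
\end{proof}

\section{Anchored Preference Games}

We finish with the anchored variant introduced in \cite{cko}. Here some nodes are \emph{fixed}: each plays a prescribed strategy and pays nothing. The other nodes are \emph{strategic}: each has no preference and pays the sum of the distances to its neighbors' strategies. The social cost is $A+2B$, where $A$ now sums the distances on edges between strategic and fixed nodes, and $B$ sums the distances on edges between strategic nodes.

In this section $k\ge1$ denotes an upper bound on the number of fixed neighbors of a strategic node. For tree metrics, \cite{cko} proves the tight bound $\max\{1,2-2/k\}$ on the PoS. Proposition~\ref{prop:pairs} gives a short proof of a more general statement.

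\begin{claim}
If all indices of $L$ are at most $m<\infty$, then the PoS of an anchored preference game on $L$ is at most $\max\{1,2-\frac2{km}\}$. For $m=1$ this is attained on every metric of index one.
\end{claim}
\begin{proof}
Let $\theta=\max\{\frac12,1-\frac1{km}\}$, fix $t\in(\theta,1)$, and let $x$ minimize $tA+B$. For a strategic node $i$, let the integer vectors $n$ and $p$ count the strategies played by its strategic and fixed neighbors respectively. Then $x_i\in M(n+tp)$.

Suppose that a median pair has $\ip{n+t'p}\delta=0$ and $\ip p\delta\ne0$. Then $t'$ is a fraction with denominator $|\ip p\delta|/g\le km$, so $t'\notin(\theta,1)$. The first part of Proposition~\ref{prop:pairs}, with $\lambda=1$, now gives $x_i\in M(n+p)$. Thus $x$ is an equilibrium. The calculation in Claim~\ref{clm:pot} bounds its cost by $2t$ times the optimum, and we let $t$ decrease to $\theta$.

For tightness we may assume $k\ge2$, and we adapt the example of \cite{cko}. Take strategies $a\ne b$. A central strategic node has $k$ fixed neighbors playing $a$, and $k-1$ strategic neighbors, each of which has $k$ fixed neighbors playing $b$. By Observation~\ref{obs:maj}, in any equilibrium the center plays $a$ and the other strategic nodes play $b$. This costs $2(k-1)\,d(a,b)$. Moving the center to $b$ gives social cost $k\,d(a,b)$.
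\end{proof}

\end{document}
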